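\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\T{{\mathbb T}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\A{{\mathcal A}}
\def\e{{\mathbf e}}

\title{A Kesten--Stigum theorem for the conductance\\ of branching random networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a Galton--Watson tree with mean offspring number $m>1$, give an edge $e$ at depth $d$ the
resistance $m^d\xi_e$, where the $\xi_e$ are positive and i.i.d. Let $C_n$ be the effective
conductance between the root and level $n$. We prove that $C_n/\E[C_n]$, as soon as it is defined,
has a positive almost sure limit if and only if the offspring law satisfies the $L\log L$ condition.
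Nothing is assumed about the upper tail of $\xi_e$. In the same generality we determine the decay of
$\E[C_n]$ through one integral formula, which gives exact constants for heavy-tailed offspring
numbers and for heavy-tailed resistances. These results bring two theorems of Chen, Hu and Lin to
their optimal form.

\smallskip
\noindent{\bf AMS 2020 Classification Numbers.} 60F15, 60J80.
\end{abstract}

\section{Introduction}

The effective conductance between a vertex of an electric network and a distant set measures the
chance that the associated random walk reaches this set before returning to its starting point; see
Lyons and Peres \cite{LP}. On a Galton--Watson tree of mean $m$ whose edges at depth $d$ have
resistance $\lambda^d$, Lyons \cite{L90,L92} proved that the conductance to infinity vanishes exactly
when $\lambda\ge m$. This paper concerns the way in which the conductance to level $n$ then tends
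to zero, when the resistances are randomly perturbed.

Let $\T$ be a Galton--Watson tree with root $\varnothing$, whose offspring number $\nu$ satisfies
$\nu\ge1$ and $m:=\E[\nu]\in(1,\infty)$. Write $|v|$ for the depth of a vertex $v$ and $\T_n$ for the
set of vertices at depth $n$. Given $\T$, let $(\xi_v)_{v\neq\varnothing}$ be i.i.d.\ copies of a
random variable $\xi\in(0,\infty)$. Fix $\lambda\ge m$, the main case being $\lambda=m$, and give the
edge between $v$ and its parent the resistance $\lambda^{|v|}\xi_v$. We denote by $C_n$ the effective
conductance between $\varnothing$ and $\T_n$, and put
\[
R_n:=1/C_n,\qquad x_n:=\E[C_n],\qquad X_n:=C_n/x_n .
\]
The martingale $W_n:=m^{-n}\#\T_n$ has an almost sure limit $W$. By the Kesten--Stigum theorem, if
\begin{equation}\label{KS}
\E[\nu\log\nu]<\infty,\tag{KS}
\end{equation}
then $W>0$ a.s.\ and $W_n\to W$ in $L^1$; otherwise $W=0$ a.s. In both cases the Seneta--Heyde
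theorem provides constants $b_n\to\infty$ such that $\#\T_n/b_n$ converges a.s.\ to some
$W^*\in(0,\infty)$. See \cite[Chapter II]{AH} for these facts.

For $\lambda=m$, this network was studied on the binary tree by Addario-Berry, Broutin and Lugosi
\cite{ABL}. Chen, Hu and Lin \cite[Theorems 1.1 and 1.2]{CHL} treated random trees. They proved that
$X_n\to W$ a.s.\ if $\E[\xi+\xi^{-1}+\nu^2]<\infty$, and that $nx_n\to1/c_1$ if
$\E[\xi^2+\xi^{-1}+\nu^3]<\infty$, where
\[
c_1:=\E[\xi]\,\E[W^2]=\E[\xi]\,\frac{\E[\nu(\nu-1)]}{m(m-1)} .
\]
Later works deal with models that meet ours in the case $\xi\equiv1$. Rousselin \cite{R}, for
multiplicative random weights, and Ayuso Ventura and Berger \cite{AB}, for non-linear conductances,
obtain both limits in this case when $\E[\nu^2]<\infty$. For offspring tails of index
$\alpha\in(1,2]$, the order of magnitude of $x_n$ is found in \cite{AB}, but neither the constant nor
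the limit of $X_n$. For critical percolation on such trees, whose connection probability is comparable
to $C_n$ by \cite{L92}, quenched asymptotics are due to Archer and Vogel \cite{AV}.

Our only hypothesis on the resistances is
\begin{equation}\label{H}
\E[\xi^{-\varepsilon}]<\infty\quad\text{for some }\varepsilon\in(0,1].\tag{H}
\end{equation}
It cannot be weakened in a statement about $X_n$, because $x_n=\infty$ for every $n$ when \eqref{H}
fails (Lemma \ref{lem:finite}).

\begin{theorem}\label{thm:main}
Let $\lambda\ge m$ and assume \eqref{H}.
\begin{itemize}
\item[(i)] If $\E[\nu\log\nu]<\infty$, then $C_n/\E[C_n]\to W$ almost surely and in $L^1$.
\item[(ii)] If $\E[\nu\log\nu]=\infty$, then $C_n/\E[C_n]\to0$ in probability, and there are constants
$d_n>0$ such that $C_n/d_n\to W^*$ in probability.
\end{itemize}
\end{theorem}

We next identify the normalization when $\lambda=m$. Throughout, $\xi,\xi'_0,\xi'_1,\dots$ are
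i.i.d.\ and independent of the network. For $x>0$, define
\begin{equation}\label{eq:Psi}
\Sigma_x:=\sum_{j\ge1}m^{-j}\min(1,x\xi'_j),\qquad
\Psi(x):=x^2\,\E\Big[\frac{\xi W^2}{(1+\Sigma_xW)(1+\Sigma_xW+x\xi W)}\Big].
\end{equation}

\begin{theorem}\label{thm:mean}
Let $\lambda=m$ and assume \eqref{H} and \eqref{KS}. Then
\[
\lim_{n\to\infty}\frac1n\int_{\E[C_n]}^1\frac{dx}{\Psi(x)}=1 .
\]
If $\E[\log^+\xi]<\infty$, the same holds with $\Sigma_x$ replaced by $x\sum_{j\ge1}m^{-j}\xi'_j$ in
\eqref{eq:Psi}.
\end{theorem}

No regularity of the tails is required here. In the usual regimes the formula becomes explicit.

\begin{corollary}\label{cor}
Let $\lambda=m$ and assume \eqref{H} and \eqref{KS}. Let $c\in(0,\infty)$ and
$S:=\sum_{j\ge0}m^{-j}\xi'_j$.
\begin{itemize}
\item[(i)] We have $nx_n\to1/c_1$, where $1/\infty=0$. In particular, $x_n$ is of order $1/n$ if and
only if $\E[\xi+\nu^2]<\infty$.
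\item[(ii)] If $\P(\nu>t)\sim ct^{-\alpha}$ with $1<\alpha<2$, and $\E[\xi^{\alpha-1}]<\infty$, then
\[
x_n\sim\Big(c\,\Gamma(2-\alpha)\Gamma(1+\alpha)\,m^{-\alpha}\,\E[S^{\alpha-1}]\,n\Big)^{-1/(\alpha-1)}.
\]
\item[(iii)] If $\P(\nu>t)\sim ct^{-2}$ and $\E[\xi]<\infty$, then
$x_n\sim m(m-1)/(2c\,\E[\xi]\,n\log n)$.
\item[(iv)] If $\P(\xi>t)\sim ct^{-\alpha}$ with $0<\alpha<1$, and $\E[\nu^{1+\alpha}]<\infty$, then
\[
x_n\sim\Big(c\,\alpha\,\Gamma(1-\alpha)\Gamma(1+\alpha)\,\E[W^{1+\alpha}]\,n\Big)^{-1/\alpha}.
\]
\end{itemize}
\end{corollary}

Since $R_n\sim1/(x_nW)$ a.s., these are also almost sure asymptotics for the resistance. Its
expectation behaves as follows.

\begin{theorem}\label{thm:R}
Let $\lambda=m$ and assume \eqref{H} and \eqref{KS}. Then $\E[R_n]/n\to c_1\E[1/W]$ in $(0,\infty]$.
\end{theorem}

This was shown in \cite{CHL} under $\E[\xi^2+\xi^{-1}+\nu^3]<\infty$. For $\lambda>m$, Theorem
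\ref{thm:lambda} gives a necessary and sufficient condition for $x_n$ to be of order $(m/\lambda)^n$.
We do not revisit the higher-order expansions of \cite{CHL}, and we do not know whether the
convergences in Theorem \ref{thm:main}(ii) hold almost surely.

The proofs in \cite{CHL} rest on the moments of $C_n$, which may be infinite here. We work instead
with the transform $s\mapsto\E[1/(s+R_n)]$, whose recurrence is set up in Section \ref{sec:prelim}.
Its log-convexity yields the uniform integrability of $(X_n)$ in Section \ref{sec:bounds}. Evaluating
it at a suitable random point gives Theorem \ref{thm:mean} and Corollary \ref{cor} in Section
\ref{sec:mean}. In Section \ref{sec:as} we finish the proof of Theorem \ref{thm:main}; the almost sure
convergence is obtained by short-circuiting a percolation cluster that grows with $n$, and by a reverse
martingale argument. Sections \ref{sec:R} and \ref{sec:lambda} are devoted to Theorem \ref{thm:R} and
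to the case $\lambda>m$.

\section{Preliminaries}\label{sec:prelim}

We use the series and parallel laws, Rayleigh's monotonicity principle, and Thomson's principle, by
which $R_n$ is the least energy of a unit flow from $\varnothing$ to $\T_n$ \cite[Chapter 2]{LP}. The
letter $K$ denotes finite constants that may change from line to line. Put
\[
\kappa:=m/\lambda\in(0,1],\qquad g_s(c):=\frac1{s+1/c},\qquad C_0:=\infty .
\]
For $v\in\T$, let $C_j^{(v)}$ and $W^{(v)}$ be the copies of $C_j$ and $W$ built from the marked
subtree rooted at $v$, depths being counted from $v$. The series and parallel laws give
\begin{equation}\label{eq:rec}
C_{n+1}=\frac1\lambda\sum_{|v|=1}g_{\xi_v}\big(C_n^{(v)}\big).
\end{equation}
Thus $C_{n+1}$ is a sum of $\nu$ independent copies of $D_n:=g_\xi(C_n)/\lambda$. For $s\ge0$, define
\begin{equation}\label{eq:UV}
U_n(s):=\E[g_s(C_n)],\qquad V_n(s):=m\,\E[g_s(D_n)]=\kappa\,\E[U_n(\xi+s/\lambda)].
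\end{equation}
Then $U_n(0)=x_n$ and $V_n(0)=x_{n+1}$. The function $U_n$ is nonincreasing, and $sU_n(s)$ is
nondecreasing. Being a mixture of the log-convex functions $s\mapsto1/(s+R)$, the function $U_n$ is
log-convex by H\"older's inequality. Hence, when $x_n<\infty$,
\begin{equation}\label{eq:logconv}
s\mapsto U_n(s+t)/U_n(s)\quad\text{is nondecreasing on $[0,\infty)$ for every $t\ge0$.}
\end{equation}

The offspring law enters through the functions
\[
\phi(q):=\frac1m\sum_{j\ge1}\P(\nu>j)\big(1-(1-q)^j\big),\qquad
G(q):=mq\,\phi(q)=\E[(1-q)^\nu]-1+mq,
\]
where $0\le q\le1$. We set $\phi(q):=\phi(1)=1-1/m$ for $q>1$. Then $\phi$ is continuous, concave and
nondecreasing, with $\phi(0)=0$. Since $\int_0^1(1-(1-q)^j)\,dq/q=1+\frac12+\dots+\frac1j$, condition
\eqref{KS} is equivalent to $\int_0^1\phi(q)\,dq/q<\infty$. So, for any $a>1$ and $c>0$,
\begin{equation}\label{eq:KSsum}
\eqref{KS}\iff\sum_{j\ge0}\phi(ca^{-j})<\infty .
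\end{equation}
Under \eqref{KS}, this sum tends to $0$ with $c$, by dominated convergence.

Let $\e$ be a standard exponential variable, independent of everything else, and let
$q_n(s):=\E[1-e^{-sD_n}]$.

\begin{lemma}\label{lem:J}
For $s>0$, we have $sV_n(s)=m\,\E[q_n(s\e)]$ and
\begin{equation}\label{eq:J}
J_n(s):=V_n(s)-U_{n+1}(s)=s^{-1}\,\E\big[G(q_n(s\e))\big].
\end{equation}
Moreover,
\begin{equation}\label{eq:Jbound}
0\le J_n(s)/V_n(s)\le4\phi(q_n(s))\le4\phi(sx_{n+1}).
\end{equation}
\end{lemma}

\begin{proof}
Both identities follow from $sg_s(c)=\E[1-e^{-s\e c}]$ and
$\E[e^{-tC_{n+1}}]=\E[(1-q_n(t))^\nu]$. By concavity,
\begin{equation}\label{eq:qconc}
\min(1,\e)\,q_n(s)\le q_n(s\e)\le\max(1,\e)\,q_n(s),
\end{equation}
and $\phi(q_n(s\e))\le\max(1,\e)\,\phi(q_n(s))$. To get \eqref{eq:Jbound}, note that
$\E[\max(1,\e)^2]=1+4/e$ is smaller than $4\E[\min(1,\e)]=4-4/e$, and that
$q_n(s)\le s\E[D_n]\le sx_{n+1}$.
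\end{proof}

\section{Bounds on the conductance}\label{sec:bounds}

\begin{lemma}\label{lem:finite}
If $x_n<\infty$ for some $n$, then \eqref{H} holds. Conversely, assume \eqref{H} and let
$n_0:=\lceil1/\varepsilon\rceil$. Then $x_{n_0}<\infty$, $x_n\downarrow0$ and
$\sup_{n\ge n_0}x_n/x_{n+1}<\infty$.
\end{lemma}

\begin{proof}
Keeping a single path from $\varnothing$ to $\T_n$, we see that $x_n\ge\P(\xi\le s)^n/(n\lambda^ns)$
for all $s>0$. This proves the first assertion.

Assume \eqref{H} and put $T:=\sum_{j<n_0}\lambda^{-j}\xi'_j$. As
$T\ge\lambda^{-n_0}\prod_{j<n_0}(\xi'_j)^{1/n_0}$, we have $\E[1/T]<\infty$. Iterating the inequality
$U_{n+1}\le V_n$ gives, for $n\ge0$,
\[
x_{n+n_0}\le\E[U_n(T)]\le\E[\max(1,1/T)]\,U_n(1)<\infty .
\]
On the other hand, keeping one term in \eqref{eq:rec},
\[
U_{n+1}(1)\ge\E\Big[\frac1{1+\lambda\xi+\lambda R_n}\Big]
\ge\frac1\lambda\,\E\Big[\frac1{1+\lambda\xi}\Big]U_n(1).
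\]
Therefore $x_{n+n_0}\le KU_{n+n_0+1}(1)\le Kx_{n+n_0+1}$. Finally, by Jensen's inequality,
\begin{equation}\label{eq:jensen}
x_{n+1}=\kappa\,\E[U_n(\xi)]\le\kappa\,x_n\,\E\Big[\frac1{1+\xi x_n}\Big],
\end{equation}
which forces $x_n\downarrow0$.
\end{proof}

From now on \eqref{H} is in force. For $n\ge n_0$, let $u_n(s):=U_n(s)/x_n$. By \eqref{eq:logconv},
$U_n(\xi+s/\lambda)\ge U_n(\xi)\,u_n(s/\lambda)$. Hence
\begin{equation}\label{eq:Vlow}
V_n(s)\ge x_{n+1}\,u_n(s/\lambda),
\end{equation}
and \eqref{eq:Jbound} yields
\begin{equation}\label{eq:key}
u_{n+1}(s)\ \ge\ \frac{V_n(s)}{x_{n+1}}-4\phi(sx_{n+1})\ \ge\ u_n(s/\lambda)-4\phi(sx_{n+1}).
\end{equation}
The variable $\xi$ no longer appears in the last expression. Inequality \eqref{eq:Vlow} plays here the
role of the convex comparison of Hu and Shi \cite{HS}, which is used for multiplicative weights in
\cite{Hu,R}.

\begin{lemma}\label{lem:ratio}
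We have $u_n(s)\to1$ for every $s>0$, and $x_{n+1}/x_n\to\kappa$. Consequently, for every $\gamma>1$
there is a constant $K$ such that
\begin{equation}\label{eq:slow}
\kappa^jx_{n-j}\le K\gamma^jx_n,\qquad 0\le j\le n-n_0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta(s):=\limsup_n(1-u_n(s))$. By \eqref{eq:key}, $\delta(s)\le\delta(s/\lambda)$. Since
$sU_n(s)$ is nondecreasing, $U_n(\xi)-U_n(\xi+s/\lambda)\le x_ns/(\xi+s)$. Thus, by Lemma
\ref{lem:finite},
\[
1-\frac{V_n(s)}{x_{n+1}}\le K\,\E\Big[\frac s{\xi+s}\Big].
\]
The first inequality in \eqref{eq:key} now shows that $\delta(s)\to0$ as $s\to0$. Hence
$\delta\equiv0$, and $x_{n+1}/x_n=\kappa\E[u_n(\xi)]\to\kappa$.
\end{proof}

\begin{lemma}\label{lem:UI}
Under \eqref{KS},
\[
\omega(\sigma):=\sup_{n\ge n_0}\big(1-u_n(\sigma/x_n)\big)\longrightarrow0\qquad\text{as }\sigma\to0,
\]
and $(X_n)_{n\ge n_0}$ is uniformly integrable.
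\end{lemma}

\begin{proof}
Take $\gamma\in(1,m)$ and $s=\sigma/x_n$. By \eqref{eq:slow},
$s\lambda^{-j}x_{n-j}\le K\sigma(\gamma/m)^j$. Iterating \eqref{eq:key} down to $n_0$, we obtain
\[
u_n(\sigma/x_n)\ge u_{n_0}(K\sigma/x_{n_0})-4\sum_{j\ge0}\phi\big(K\sigma(\gamma/m)^j\big).
\]
By \eqref{eq:KSsum}, the right-hand side tends to $1$ as $\sigma\to0$. Uniform integrability follows
from
\[
1-u_n(\sigma/x_n)=\E\Big[\frac{\sigma X_n^2}{1+\sigma X_n}\Big]\ge\frac12\E[X_n;X_n>1/\sigma].\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:L1}
Under \eqref{KS}, $X_n\to W$ in $L^1$. If \eqref{KS} fails, $X_n\to0$ in probability.
\end{lemma}

\begin{proof}
Fix $k$. By \eqref{eq:rec},
\[
X_n\le\frac{\kappa^kx_{n-k}}{x_n}\,Y_{n,k},\qquad\text{where }
Y_{n,k}:=m^{-k}\sum_{|v|=k}\frac{C^{(v)}_{n-k}}{x_{n-k}},
\]
and the prefactor tends to $1$. Since $X_n$ and $Y_{n,k}$ have mean $1$, it follows that
$\E|X_n-Y_{n,k}|\to0$. Conditioning on $\T_k$ and truncating the summands at a level $b$, we get
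\[
\E|Y_{n,k}-W_k|\le b\,m^{-k/2}+2\sup_{l\ge n_0}\E[X_l;X_l>b].
\]
Under \eqref{KS}, let $n$, $k$ and $b$ tend to infinity in this order. If \eqref{KS} fails, use instead
the bound $\E[\min(1,Y_{n,k})]\le\E[\min(1,W_k)]$, whose right-hand side tends to $0$.
\end{proof}

\section{Asymptotics of the expected conductance}\label{sec:mean}

In this section $\lambda=m$ and \eqref{KS} holds. The increment $x_n-x_{n+1}$ is sensitive to the far
tail of $X_n$, which Lemma \ref{lem:L1} does not describe. We therefore replace $x_n$ by an equivalent
quantity, in whose increments $C_n$ can be replaced by $x_nW$.

Let $\widehat U_n(s):=\E[g_s(x_nW)]$ and $\widehat q(t):=\E[1-e^{-tW}]$. Since
$W=m^{-1}\sum_{|v|=1}W^{(v)}$, the proof of \eqref{eq:J} also gives
\begin{equation}\label{eq:Jhat}
\E\big[g_{s/m}(xW)-g_s(xW)\big]=s^{-1}\,\E\big[G(\widehat q(sx\e/m))\big],\qquad s,x>0.
\end{equation}

\begin{lemma}\label{lem:unif}
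For every $\theta>0$, as $n\to\infty$,
\[
\sup_{s>0}\bigg|\frac{J_n(s)}{\widehat U_n(s/m)-\widehat U_n(s)}-1\bigg|\to0
\qquad\text{and}\qquad
\sup_{s\ge\theta/x_n}\bigg|\frac{U_n'(s)}{\widehat U_n'(s)}-1\bigg|\to0 .
\]
\end{lemma}

\begin{proof}
The variable $X'_n:=mD_n/x_n$ is at most $X_n$ and has mean $x_{n+1}/x_n\to1$. So $X_n'\to W$ in $L^1$.
We claim that $\E[1-e^{-tX'_n}]/\widehat q(t)\to1$ uniformly in $t>0$. Fix $t_0>0$. For $t\le t_0$, the
numerator and the denominator differ by at most $t\,\E|X'_n-W|$, while
$\widehat q(t)\ge t\,\widehat q(t_0)/t_0$. For $t>t_0$, each of them lies between its value at $t_0$
and $1$. As $W>0$ a.s., $\widehat q(t_0)\to1$ when $t_0\to\infty$, and the claim follows. By the
concavity of $\phi$, the ratio $G(q)/G(q')$ always lies between $1$ and $(q/q')^2$. Comparing
\eqref{eq:J} with \eqref{eq:Jhat} gives the first assertion.

Let $h(y):=y/(1+y)$ and $t:=sx_n$. Then $U'_n(s)/\widehat U'_n(s)=\E[h(tX_n)^2]/\E[h(tW)^2]$. For
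$t\ge\theta$, the denominator is at least $\E[h(\theta W)^2]>0$. Moreover
$|h(tX_n)-h(tW)|\le\min(1,|\log(X_n/W)|)$, and this bound tends to $0$ in $L^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
Fix $\theta\in(0,1)$. For small $x>0$, put $b:=1/x$; for the second assertion of the theorem, put
$b:=\infty$ instead. The series $S_b:=\sum_{j\ge0}m^{-j}(\xi'_j\wedge b)$ converges a.s.\ and has the
law of $(\xi\wedge b)+S_b/m$. Moreover, $xS_b/m$ has the law of $\Sigma_x$, and tends to $0$ in
probability as $x\to0$. Since $g_s-g_{s+\xi}=\xi\,g_s\,g_{s+\xi}$,
\begin{equation}\label{eq:Psi2}
\Psi(x)=\E\big[g_{S_b/m}(xW)-g_{\xi+S_b/m}(xW)\big]=\E\big[\xi\,g_{S_b/m}(xW)\,g_{\xi+S_b/m}(xW)\big].
\end{equation}

Set $w_n:=\E[U_n(S_b)]$. By \eqref{eq:UV} and \eqref{eq:J},
\[
w_n-w_{n+1}=\E\big[U_n((\xi\wedge b)+S_b/m)-U_n(\xi+S_b/m)\big]+\E[J_n(S_b)].
\]
Suppose that $\theta x<x_n\le x$. Both terms on the right are nonnegative, and the first involves
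$U_n'(s)$ only for $s\ge b\ge\theta/x_n$. We apply Lemma \ref{lem:unif} to each of them. The two
resulting terms $\E[\widehat U_n((\xi\wedge b)+S_b/m)]$ and $-\E[\widehat U_n(S_b)]$ cancel, so that
\[
w_n-w_{n+1}=(1+o(1))\,\E\big[\widehat U_n(S_b/m)-\widehat U_n(\xi+S_b/m)\big]
\]
as $x\to0$, uniformly over such $n$. As $\theta g_s(xW)\le g_s(x_nW)\le g_s(xW)$, formula
\eqref{eq:Psi2} shows that the last expectation lies between $\theta^2\Psi(x)$ and $\Psi(x)$.

Let $N(x):=\min\{n:x_n\le x\}$. By Lemma \ref{lem:ratio}, $x_{N(x)}\sim x$. For $n\ge N(x)$ we have
$1\ge w_n/x_n\ge1-\E[\omega(xS_b)]$, and this bound tends to $1$ by Lemma \ref{lem:UI}. Therefore
$w_{N(x)}-w_{N(\theta x)}\sim(1-\theta)x$. Summing the increments, we find
\begin{equation}\label{eq:block}
1-o(1)\le\big(N(\theta x)-N(x)\big)\frac{\Psi(x)}{(1-\theta)x}\le\theta^{-2}+o(1).
\end{equation}

Now let $I(x):=\int_x^1dt/\Psi(t)$. It tends to infinity as $x\to0$, because $\Psi(t)\le t$. For
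$0<\rho\le1$ we have $\rho\Sigma_x\le\Sigma_{\rho x}\le\Sigma_x$, whence
$\rho^2\Psi(x)\le\Psi(\rho x)\le\Psi(x)$. It follows that \eqref{eq:block} also holds with $I$ in place
of $N$, and that $I(\theta x)\le I(\theta)+\theta^{-1}I(x)$. By the first fact, the limit points of
$N(\theta^i)/I(\theta^i)$ lie in $[\theta^2,\theta^{-2}]$. If $\theta^{i+1}<x_n\le\theta^i$, then
$N(\theta^i)\le n<N(\theta^{i+1})$. So, by the second fact, the limit points of $n/I(x_n)$ lie in
$[\theta^3,\theta^{-3}]$. Let $\theta\uparrow1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) By monotone convergence, $\Psi(x)/x^2\to c_1\in(0,\infty]$ as $x\to0$. Thus $xI(x)\to1/c_1$.

(ii) We use the second form of Theorem \ref{thm:mean}. By \eqref{eq:Psi2} and \eqref{eq:Jhat},
\begin{equation}\label{eq:Psi3}
\Psi(x)=\E\big[S^{-1}G(\widehat q(xS\e/m))\big].
\end{equation}
As $q\to0$, the series defining $\phi$ gives
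\[
G(q)\sim cq^\alpha\int_0^\infty(1-e^{-t})t^{-\alpha}dt=c\,\frac{\Gamma(2-\alpha)}{\alpha-1}\,q^\alpha .
\]
In particular $G(q)\le Kq^\alpha$ on $[0,1]$. We have $\widehat q(t)\le t$, and $\widehat q(t)\sim t$ as
$t\to0$. Also $\E[S^{\alpha-1}]<\infty$ by subadditivity. Dominated convergence yields
$\Psi(x)\sim Ax^\alpha$, where
\[
(\alpha-1)A=c\,\Gamma(2-\alpha)\Gamma(1+\alpha)\,m^{-\alpha}\,\E[S^{\alpha-1}].
\]
Hence $n\sim I(x_n)\sim x_n^{1-\alpha}/((\alpha-1)A)$.

(iii) Here $G(q)\sim cq^2\log(1/q)$ and $G(q)\le Kq^2\log(2+1/q)$. For $x\le1/2$, the integrand in
\eqref{eq:Psi3} is thus at most $K(S\e^2+\e)\,x^2\log(1/x)$. By dominated convergence,
$\Psi(x)\sim Ax^2\log(1/x)$ with $A=2c\,m^{-2}\E[S]=2c\,\E[\xi]/(m(m-1))$. Hence
$n\sim1/(Ax_n\log(1/x_n))$.

(iv) Write $\Psi(x)=x\,\E[\widetilde W\chi(x\widetilde W)]$, where $\widetilde W:=W/(1+\Sigma_xW)$ and
\[
\chi(t):=\E\Big[\frac{t\xi}{1+t\xi}\Big]=\int_0^\infty\frac{\P(\xi>y/t)}{(1+y)^2}\,dy .
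\]
Then $\chi(t)\le Kt^\alpha$ for all $t$, and $\chi(t)\sim c\,\Gamma(1-\alpha)\Gamma(1+\alpha)t^\alpha$
as $t\to0$. By \cite{BD}, $\E[\nu^{1+\alpha}]<\infty$ implies $\E[W^{1+\alpha}]<\infty$. So
$\Psi(x)\sim c\,\Gamma(1-\alpha)\Gamma(1+\alpha)\E[W^{1+\alpha}]x^{1+\alpha}$, and we conclude as in
(ii).
\end{proof}

\section{Almost sure convergence and Seneta--Heyde norming}\label{sec:as}

Until the proof of Theorem \ref{thm:main}(i) is complete, we assume \eqref{KS}. Lemma \ref{lem:L1}
comes with no rate, so the Borel--Cantelli argument of \cite{CHL} is not available. We shall compare
$C_n$ with a sum of small terms indexed by a random cutset.

Fix $t_*>0$ such that $m\,\P(\xi\le t_*)>1$. Given two parameters $\eta>0$ and $\beta>1/\kappa$, set
\[
t_{n,j}:=\frac{\eta\,\beta^{-j}}{x_n},\qquad k_n:=\min\{j\ge1:t_{n,j}<t_*\}.
\]
Then $k_n=\log_\beta(1/x_n)+O(1)$. By Lemma \ref{lem:ratio}, $\log(1/x_n)=n\log(1/\kappa)+o(n)$, so
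both $k_n$ and $n-k_n$ tend to infinity. We only consider $n$ large enough that $n-k_n\ge n_0$.

Call a vertex $v\ne\varnothing$ \emph{$n$-open} if $\xi_v\le\max(t_{n,|v|},t_*)$. For $j\ge1$, let
$\A_{n,j}$ be the set of $v\in\T_j$ such that all vertices strictly between $\varnothing$ and $v$ are
$n$-open. Let $M_{n,j}:=\#\A_{n,j}/\E[\#\A_{n,j}]$. For fixed $j$, clearly $M_{n,j}\to W_j$ a.s.

\begin{lemma}\label{lem:M}
Almost surely, $\displaystyle\lim_{\ell\to\infty}\limsup_{n\to\infty}\,\sup_{j\ge\ell}|M_{n,j}-W|=0$.
\end{lemma}

\begin{proof}
Define $\A_{*,j}$ and $M_{*,j}$ in the same way, with the threshold $t_*$ at every depth. Then
$(\#\A_{*,j})_{j\ge1}$ is a supercritical Galton--Watson process started from $\nu$ individuals. Its
offspring number has the law of $\nu{\bf1}_{\{\xi\le t_*\}}$ and satisfies the $L\log L$ condition.
Under this condition the supremum of the Galton--Watson martingale is integrable
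\cite[Chapter II]{AH}. So the variables $\Omega_\ell:=\sup_{j,j'\ge\ell}|M_{*,j}-M_{*,j'}|$ are
integrable, and they decrease to $0$ a.s.

Let $\mathcal G_n$ be generated by $\T$ and the variables $\max(\xi_v,t_{n,|v|},t_*)$,
$v\ne\varnothing$. Since $t_{n,j}$ increases with $n$, these $\sigma$-fields decrease to some
$\mathcal G_\infty$. Given $\mathcal G_n$, the $n$-open vertices are known, and their marks are
independent, each having the law of $\xi$ conditioned not to exceed its threshold. Hence
$M_{n,j}=\E[M_{*,j}\,|\,\mathcal G_n]$, and
\[
\sup_{j\ge\ell}|M_{n,j}-M_{n,\ell}|\le\E[\Omega_\ell\,|\,\mathcal G_n].
\]
By the reverse martingale convergence theorem,
\[
\limsup_{n\to\infty}\,\sup_{j\ge\ell}|M_{n,j}-W|\le|W_\ell-W|+\E[\Omega_\ell\,|\,\mathcal G_\infty],
\]
and the right-hand side tends to $0$ a.s.\ as $\ell\to\infty$.
\end{proof}

Put $B_{n,j}:=(t_{n,j},\infty)$ for $j<k_n$, and $B_{n,k_n}:=(0,\infty)$. The vertices $v\in\A_{n,j}$
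with $j\le k_n$ and $\xi_v\in B_{n,j}$ form a cutset $\mathcal L_n$, which every ray meets exactly once.
For $\sigma\ge0$, define
\[
L_n^\sigma:=\sum_{j=1}^{k_n}\sum_{v\in\A_{n,j}}\zeta_n(v),\qquad
\zeta_n(v):=\frac{{\bf1}_{\{\xi_v\in B_{n,j}\}}}{\lambda^jx_n}\,
g_{\xi_v+\sigma/x_{n-j}}\big(C^{(v)}_{n-j}\big)\quad\text{for }|v|=j.
\]
Then $x_nL_n^0$ is the conductance between $\varnothing$ and $\T_n$ after short-circuiting all edges
that join two strict ancestors of vertices of $\mathcal L_n$. In particular,
\begin{equation}\label{eq:short}
X_n\le L_n^0\qquad\text{and}\qquad L_n^\sigma\le L_n^0 .
\end{equation}

\begin{lemma}\label{lem:EL}
We have $\E[L_n^\sigma]\ge1-\omega(\sigma)$. If $\beta<\lambda$ is fixed, then
$\limsup_n\E[L_n^0]$ tends to $1$ as $\eta\to0$.
\end{lemma}

\begin{proof}
By the branching property,
\begin{equation}\label{eq:EL}
x_n\E[L_n^\sigma]=\sum_{j=1}^{k_n}\kappa^j\Big(\prod_{l=1}^{j-1}\P(\xi\notin B_{n,l})\Big)\,
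\E\big[U_{n-j}(\xi+\sigma/x_{n-j});\,\xi\in B_{n,j}\big].
\end{equation}
So \eqref{eq:logconv} gives $\E[L_n^\sigma]\ge(1-\omega(\sigma))\E[L_n^0]$. Also $\E[L_n^0]\ge1$ by
\eqref{eq:short}, and the first assertion follows.

Let $\beta<\lambda$ and $s_j:=t_{n,j}/(1-\beta/\lambda)$, so that $t_{n,j}+s_{j-1}/\lambda=s_j$. Since
$\kappa\beta>1$, \eqref{eq:slow} provides $a>1$ and $K$, independent of $n$ and $\eta$, such that
$s_jx_{n-j}\le K\eta a^{-j}$ for $0\le j\le k_n$. Take $\sigma:=K\eta$, with $\eta$ so small that
$4\phi(\sigma)<1$. For $1\le j\le k_n$, \eqref{eq:UV} and \eqref{eq:Jbound} give
\[
\frac{U_{n-j+1}(s_{j-1})}{1-4\phi(\sigma a^{1-j})}\ge
\kappa\,\P(\xi\notin B_{n,j})\,U_{n-j}(s_j)
+\kappa\,\E\big[U_{n-j}(\xi+\sigma/x_{n-j});\,\xi\in B_{n,j}\big].
\]
The first term on the right vanishes for $j=k_n$. Starting from $x_n\ge U_n(s_0)$, iterating, and
comparing with \eqref{eq:EL}, we obtain
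\[
1\ge\E[L_n^\sigma]\prod_{j\ge0}\big(1-4\phi(\sigma a^{-j})\big)
\ge\E[L_n^0]\,(1-\omega(\sigma))\prod_{j\ge0}\big(1-4\phi(\sigma a^{-j})\big).
\]
We conclude by \eqref{eq:KSsum} and Lemma \ref{lem:UI}.
\end{proof}

\begin{lemma}\label{lem:L}
Let $r:=1+\varepsilon$, and let $(n_i)$ satisfy $x_{n_{i+1}}\le\theta x_{n_i}$ for some $\theta<1$.
Suppose that
\[
\text{(a)}\ \ \sigma=0\text{ and }m(\beta/\lambda)^r<1,\qquad\text{or}\qquad
\text{(b)}\ \ \sigma>0\text{ and }\omega(\sigma)<1 .
\]
Then $L^\sigma_{n_i}/\E[L^\sigma_{n_i}]\to W$ almost surely.
\end{lemma}

\begin{proof}
Let $\zeta_{n,j}$ be defined as $\zeta_n(v)$, with $(\xi,C_{n-j})$ in place of
$(\xi_v,C^{(v)}_{n-j})$, and let $e_{n,j}:=\E[\#\A_{n,j}]\,\E[\zeta_{n,j}]$. Then
\[
L_n^\sigma=\sum_{j=1}^{k_n}e_{n,j}M_{n,j}+Q_n,\qquad
Q_n:=\sum_{j=1}^{k_n}\sum_{v\in\A_{n,j}}\big(\zeta_n(v)-\E[\zeta_{n,j}]\big).
\]
The weights $e_{n,j}$ are nonnegative, and their sum $\E[L_n^\sigma]$ is bounded away from $0$. For
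fixed $j$ and large $n$,
\[
e_{n,j}\le\frac{\kappa^jx_{n-j}}{x_n}\,\P(\xi>t_{n,j})\longrightarrow0 .
\]
So Lemma \ref{lem:M} shows that $\sum_je_{n,j}M_{n,j}/\E[L_n^\sigma]\to W$ a.s. It remains to prove that
$Q_{n_i}\to0$ a.s.

Let $j\le k_n$. Condition on $\A_{n,1},\dots,\A_{n,j}$ and on the variables $\zeta_n(v)$ with
$v\in\A_{n,l}$, $l<j$. Such a variable is nonzero only if $v$ is not $n$-open, and then $v$ has no
descendant in $\A_{n,j}$. Hence the $\zeta_n(v)$, $v\in\A_{n,j}$, are conditionally i.i.d.\ copies of
$\zeta_{n,j}$. The inequality of von Bahr and Esseen \cite{vBE} states that
$\E|\sum d_l|^r\le2\sum\E|d_l|^r$ for martingale differences $d_l$ and $1\le r\le2$. Applying it across
levels, and then conditionally within each level, we get
\[
\E|Q_n|^r\le16\sum_{j=1}^{k_n}m^j\,\E[\zeta_{n,j}^r].
\]
We show that this bound is summable along $(n_i)$. Note that $k_{n_i}$ grows at least linearly in $i$.

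\emph{Case (a).} For $j<k_n$, we have
$\zeta_{n,j}\le\lambda^{-j}(\xi x_n)^{-1}{\bf1}_{\{\xi x_n>\eta\beta^{-j}\}}$. Summing a geometric
series for each value of $\xi$ gives
\[
\sum_{i:\,k_{n_i}>j}m^j\,\E[\zeta_{n_i,j}^r]\le\frac{\eta^{-r}}{1-\theta^r}\big(m(\beta/\lambda)^r\big)^j,
\]
which is summable in $j$. For $j=k_n$, we use $g_\xi(c)^r\le\xi^{-\varepsilon}c$ and
$x_n>\eta\beta^{-k_n}/t_*$ to obtain
\[
m^{k_n}\E[\zeta_{n,k_n}^r]\le(t_*/\eta)^r\,\E[\xi^{-\varepsilon}]\,x_{n_0}\,
\big(m(\beta/\lambda)^r\big)^{k_n},
\]
which is summable along $(n_i)$.

\emph{Case (b).} Choose $\gamma>1$ with $m(\gamma/m)^r<1$. Since $g_s\le1/s$, \eqref{eq:slow} gives
\[
\zeta_{n,j}\le K(\gamma/m)^j\min\big(1,(\xi x_n)^{-1}\big).
\]
This settles the terms $j=k_n$. If $j<k_n$, then $\zeta_{n,j}=0$ unless $\xi x_n>\eta\beta^{-j}$. For each
value of $\xi$, at most $Kj$ indices $i$ satisfy $\eta\beta^{-j}<\xi x_{n_i}\le1$, and those with
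$\xi x_{n_i}>1$ contribute a geometric series. Therefore
\[
\sum_{i:\,k_{n_i}>j}m^j\,\E[\zeta^r_{n_i,j}]\le Kj\big(m(\gamma/m)^r\big)^j,
\]
which is again summable in $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
The convergence in $L^1$ is Lemma \ref{lem:L1}. Let $(n_i)$ be as in Lemma \ref{lem:L}.

First choose $\beta\in(\lambda/m,\lambda/m^{1/r})$. By \eqref{eq:short} and Lemma \ref{lem:L}(a),
$\limsup_iX_{n_i}\le W\limsup_n\E[L_n^0]$ a.s. Letting $\eta\to0$ along a sequence, we deduce from
Lemma \ref{lem:EL} that $\limsup_iX_{n_i}\le W$ a.s.

Next choose $\beta=2\lambda$. A short-circuited edge at depth $j$ then had resistance at most
$\lambda^jt_{n,j}=\eta2^{-j}/x_n$. The unit current flow of the short-circuited network extends, by the
node law, to a unit flow from $\varnothing$ to $\T_n$ in $\T$. On each level its values are nonnegative
and add up to $1$, so their squares add up to at most $1$. Thomson's principle gives
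$R_n\le1/(x_nL_n^0)+\eta/x_n$, and hence
\[
\frac1{X_n}\le\frac1{L_n^\sigma}+\eta .
\]
By Lemmas \ref{lem:EL} and \ref{lem:L}(b), $\liminf_iL^\sigma_{n_i}\ge(1-\omega(\sigma))W$ a.s.\ for small
$\sigma>0$. Letting $\sigma$ and $\eta$ tend to $0$ along sequences, we get $\liminf_iX_{n_i}\ge W$ a.s.
Thus $X_{n_i}\to W$ a.s.

If $\lambda>m$, then $x_{n+1}\le\kappa x_n$ and $(n_i)$ may run through all large integers. If
$\lambda=m$, take $n_{i+1}:=\min\{n:x_n\le\theta x_{n_i}\}$. Then $x_{n_{i+1}}/x_{n_i}\to\theta$ by Lemma
\ref{lem:ratio}. Since $C_n$ and $x_n$ are nonincreasing, a.s.\ all limit points of $(X_n)$ lie in
$[\theta W,W/\theta]$. Let $\theta\uparrow1$.
\end{proof}

We now drop \eqref{KS}. The series \eqref{eq:KSsum} may diverge, but it is replaced by a nearly
telescoping one if we compare $U_n(2s)$ with $U_n(s)$ rather than with $U_n(0)$.

\begin{lemma}\label{lem:SH}
There exist $n_1$ and a function $\delta$, with $\delta(y)\to0$ as $y\to0$, such that
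\[
1-U_n(2s)/U_n(s)\le\delta(sU_n(s))\qquad\text{for all }n\ge n_1,\ s>0 .
\]
\end{lemma}

\begin{proof}
Let $l\ge n_0$, $s>0$ and $y:=sU_{l+1}(s)$. Write $U_{l+1}=(1-\Phi_l)V_l$. By Lemma \ref{lem:J},
$\Phi_l(s)$ is the average of $\phi(q_l(s\e))$ against the density $q_l(s\e)/\E[q_l(s\e)]$, which is at
most $2\max(1,\e)$ by \eqref{eq:qconc}. In particular $1-\Phi_l\ge1/m$. Since
$q_l(s)/2\le\E[q_l(s\e)]\le q_l(s)$, it follows that $y/m\le q_l(s)\le2y$. With
$\Theta:=4m\max(\e,1/\e)$, we thus have $q_l(2s\e)\le\Theta y$ and $q_l(s\e)\ge y/\Theta$. Comparing
$\Phi_l(2s)$ and $\Phi_l(s)$ with $\phi(y)$, we find
\[
\Phi_l(2s)-\Phi_l(s)\le\Delta(y):=2\,\E\big[\max(1,\e)\big(\phi(\Theta y)-\phi(y/\Theta)\big)\big].
\]
By \eqref{eq:logconv}, $V_l(2s)/V_l(s)\ge U_l(2s/\lambda)/U_l(s/\lambda)$. Hence
\begin{equation}\label{eq:double}
\frac{U_{l+1}(2s)}{U_{l+1}(s)}\ge\frac{U_l(2s/\lambda)}{U_l(s/\lambda)}-m\Delta(y).
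\end{equation}
Furthermore, by \eqref{eq:Jbound} and \eqref{eq:Vlow},
\[
y\ge\big(1-4\phi(2y)\big)\,\frac{\lambda x_{l+1}}{x_l}\cdot\frac s\lambda\,U_l(s/\lambda).
\]
As $\lambda x_{l+1}/x_l\to m$, there are $a>1$, $n_1\ge n_0$ and $y_*>0$ such that
$(s/\lambda)U_l(s/\lambda)\le y/a$ whenever $l\ge n_1$ and $y\le y_*$.

Now let $n\ge n_1$ and $y_j:=s\lambda^{-j}U_{n-j}(s\lambda^{-j})$ for $0\le j\le n-n_1$. We may assume
that $y_0\le y_*$, so that $y_{j+1}\le y_j/a$. A given point then belongs to at most $1+2\log_a\Theta$ of
the intervals $[y_j/\Theta,\Theta y_j]$. Iterating \eqref{eq:double}, we get, with
$s':=s\lambda^{n_1-n}$,
\[
\frac{U_n(2s)}{U_n(s)}\ge\frac{U_{n_1}(2s')}{U_{n_1}(s')}
-2m\,\E\big[\max(1,\e)(1+2\log_a\Theta)\,\phi(\Theta y_0)\big].
\]
As $y_0\to0$, the expectation tends to $0$ by dominated convergence. Also $s'U_{n_1}(s')\le y_0$, so
$s'\to0$ uniformly in $n$. The ratio on the right then tends to $1$, because $x_{n_1}<\infty$.
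\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
The first assertion is in Lemma \ref{lem:L1}. For large $k$ and $n\ge k+n_1$, let $s=s_{n,k}$ be the
solution of $sU_{n-k}(s)=1/b_k$. For $|v|=k$, put $h_v:=sg_s(C^{(v)}_{n-k})$. Given $\T_k$, these
variables are i.i.d.\ with mean $1/b_k$. Since $(sg_s)^2\le2s(g_s-g_{2s})$, Lemma \ref{lem:SH} bounds
their second moment by $2\delta(1/b_k)/b_k$. As $\#\T_k/b_k\to W^*$, the Chebyshev and Markov
inequalities, applied conditionally on $\T_k$, show that
\[
\sum_{|v|=k}h_v\to W^*\qquad\text{and}\qquad\max_{|v|=k}h_v\to0
\]
in probability as $k\to\infty$, uniformly in $n\ge k+n_1$. In the same sense,
\[
s_{n,k}\sum_{|v|=k}C^{(v)}_{n-k}=\sum_{|v|=k}\frac{h_v}{1-h_v}\longrightarrow W^* .
\]
On the other hand, $C^{(v)}_j\to0$ a.s.\ as $j\to\infty$, for every $v$. So for fixed $k$,
\eqref{eq:rec} gives $\lambda^kC_n/\sum_{|v|=k}C^{(v)}_{n-k}\to1$ a.s. This convergence persists in
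probability if $k=k(n)$ tends to infinity slowly enough. Take $1/d_n:=\lambda^{k(n)}s_{n,k(n)}$.
\end{proof}

\section{Growth of the expected resistance}\label{sec:R}

\begin{proof}[Proof of Theorem \ref{thm:R}]
By Theorem \ref{thm:main} and Corollary \ref{cor}(i), $R_n/n\to c_1/W$ a.s. Fatou's lemma gives the
lower bound. For the upper bound we may assume that $c_1$ and $\E[1/W]$ are finite. As in \cite{CHL}, we
apply Thomson's principle to the uniform flow, which sends $m^{-|v|}W^{(v)}/W$ into the vertex $v$.
Conditioning the $k$-th level of the energy on $\T_k$, we obtain
\[
\E[R_n]\le\E[\xi]\sum_{k=1}^n\E\Big[\frac{\rho(\#\T_k)}{W_k}\Big],\qquad
\rho(N):=\E\Big[\Big(\frac{NW'_1}{W'_1+\dots+W'_N}\Big)^2\Big],
\]
where the $W'_i$ are i.i.d.\ copies of $W$. For $\theta\in(0,1)$,
\[
\rho(N)\le\theta^{-2}\,\E[W^2]+N^2\,\P(W'_1+\dots+W'_N<\theta N).
\]
The last probability decays exponentially, because the $W_i'$ are nonnegative with mean $1$. So $\rho$ is
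bounded and $\limsup_N\rho(N)\le\E[W^2]$. By Jensen's inequality, $1/W_k\le\E[1/W\,|\,\#\T_k]$, so
$(1/W_k)$ is uniformly integrable and converges to $1/W$ in $L^1$. Since $\#\T_k\to\infty$ a.s., we
conclude that $\limsup_k\E[\rho(\#\T_k)/W_k]\le\E[W^2]\,\E[1/W]$.
\end{proof}

\section{Faster exponential weighting}\label{sec:lambda}

Theorem \ref{thm:main} already covers $\lambda>m$, and it remains to discuss $x_n$. By
\eqref{eq:jensen}, the sequence $(\lambda/m)^nx_n$ is nonincreasing. According to
\cite[Theorem 7.1]{CHL}, its limit is positive if $\E[\xi^2+\xi^{-1}+\nu^3]<\infty$. For $\xi\equiv1$ and
heavy-tailed $\nu$, the lower bound of \cite[Section 1.3]{AB} misses the order $(m/\lambda)^n$ by a
polynomial factor, and the authors expect this loss to be unnecessary. The following criterion confirms
their expectation for linear conductances and fixed $\lambda$.

\begin{theorem}\label{thm:lambda}
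Let $\lambda>m$ and assume \eqref{H}. Then $\lim_n(\lambda/m)^n\,\E[C_n]>0$ if and only if
\[
\E[\nu\log\nu]<\infty\qquad\text{and}\qquad\E[\log^+\xi]<\infty .
\]
\end{theorem}

\begin{proof}
Assume the two moment conditions and fix $b\in(1,1/\kappa)$, so that $b<\lambda$. Since
$x_n\le K\kappa^n$, \eqref{eq:UV} and \eqref{eq:Jbound} give, for large $n$,
\[
U_{n+1}(b^{n+1})\ge\big(1-4\phi(K(b\kappa)^n)\big)\,\P\big(\xi\le(1-b/\lambda)b^n\big)\,\kappa\,U_n(b^n).
\]
The infinite product of the first two factors over large $n$ is positive, by \eqref{eq:KSsum} and
$\E[\log^+\xi]<\infty$. As $x_n\ge U_n(b^n)$, the sequence $\kappa^{-n}x_n$ is bounded away from $0$.

Conversely, suppose that $x_n\ge c\kappa^n$ for some $c>0$. By \eqref{eq:jensen}, the series
$\sum_n\E[\xi x_n/(1+\xi x_n)]$ converges. Thus $\sum_n\P(\xi>\kappa^{-n}/c)<\infty$, that is,
$\E[\log^+\xi]<\infty$. The series $S:=\sum_{j\ge0}\lambda^{-j}\xi'_j$ therefore converges a.s.\ and has
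the law of $\xi+S/\lambda$. Consequently
\[
\E[U_{n+1}(S)]=\kappa\,\E[U_n(S)]-\E[J_n(S)],
\]
which implies $\sum_{n\ge n_0}\kappa^{-n}\E[J_n(S)]<\infty$. Restricting \eqref{eq:J} to the event
$\{S\e\ge1\}$, we get
\[
\E[J_n(S)]\ge\E\big[S^{-1}e^{-1/S}\big]\,m\,q_n(1)\,\phi(q_n(1)).
\]
Finally, by Jensen's inequality and Lemmas \ref{lem:J} and \ref{lem:ratio},
$q_n(1)\ge V_n(1)/m\ge U_{n+1}(1)/m\ge c'\kappa^n$ for some $c'>0$. Hence
$\sum_n\phi(c'\kappa^n)<\infty$, and \eqref{KS} follows from \eqref{eq:KSsum}.
\end{proof}

\end{document}
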